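\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\action}{\mathcal{A}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\sc Minimal parabolic trajectories\\ in the plane:\\ a proof by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barutello, Terracini and Verzini proved that, for homogeneous singular potentials in the plane,
parabolic trajectories between two given minimal central configurations exist for at most one
homogeneity exponent, that they are free-time minimizers in their homotopy class, and that such an
exponent exists when the angle to be swept exceeds $\pi$.

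We give a short, self-contained proof of this theorem. All three assertions follow from one scalar
first order boundary value problem, whose solution is the angular part of a calibration. The
argument uses only elementary facts about ordinary differential equations, and it does not need the
minima to be non-degenerate.
\end{abstract}

%======================================
\section{Introduction and Main Result}\label{sec:intro}
%======================================

Let a particle move in the punctured plane according to
\begin{equation}\label{eq:newton}
\ddot x=\nabla V(x),\qquad V(x)=\frac{U(\vt)}{r^\alpha},
\end{equation}
where $(r,\vt)$ are the polar coordinates of $x$, the function $U\in\cont^2(\RR)$ is positive and
$2\pi$-periodic, and $\alpha\in(0,2)$. We are interested in the motions with zero energy,
\begin{equation}\label{eq:energy}
\frac12|\dot x|^2=V(x),
\end{equation}
which come from infinity and go back to it. For constant $U$ and $\alpha=1$ these are the Kepler
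parabolas. In general their asymptotic directions are critical points of $U$, the
\emph{central configurations}; the global minimum points of $U$ are called \emph{minimal}.

Connections between two minimal central configurations are exceptional. In \cite{BTV13}, Barutello,
Terracini and Verzini showed that they single out one value of $\alpha$ and that they minimize the
action
\[
\action([a,b];x):=\int_a^b\Big(\frac12|\dot x|^2+V(x)\Big)\,\dd t .
\]
The aim of this note is to prove their main theorem in a simpler way.

To keep track of homotopy classes we let the angle vary in $\RR$, so that paths lie on the universal
covering of $\RR^2\setminus\{0\}$. The following notions are those of \cite[Definition 1.1]{BTV13}.

\begin{definition}\label{def:parabolic}
Let $\vt^-\neq\vt^+$ be real numbers. A \emph{parabolic trajectory} from $\vt^-$ to $\vt^+$ is a
solution $x=(r,\vt)$ of \eqref{eq:newton}, \eqref{eq:energy}, defined on $\RR$, such that
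\[
\min_{\RR} r>0,\qquad r(t)\to+\infty\ \text{ and }\ \vt(t)\to\vt^\pm\quad\text{as }t\to\pm\infty .
\]
It is a \emph{free-time Morse minimizer} if
\[
\action([t_1,t_2];x)\leq\action([t_1',t_2'];z)
\]
whenever $t_1<t_2$, $t_1'<t_2'$, and $z=(\rho,\zeta)$ is an $H^1$ path on $[t_1',t_2']$ with
$\rho(t_i')=r(t_i)$ and $\zeta(t_i')=\vt(t_i)$, $i=1,2$.
\end{definition}

The competitor $z$ may pass through the origin; its angle $\zeta$ is only required to be continuous
where $\rho>0$.

\begin{theorem}\label{theo:main}
Let $U\in\cont^2(\RR)$ be positive and $2\pi$-periodic, and let $\vt^-\neq\vt^+$ be global minimum
points of $U$. Then
\begin{itemize}
\item[(i)] parabolic trajectories from $\vt^-$ to $\vt^+$ exist for at most one exponent
$\bar\alpha\in(0,2)$;
\item[(ii)] all of them are free-time Morse minimizers;
\item[(iii)] if $|\vt^+-\vt^-|>\pi$, then $\bar\alpha$ exists, so that there is a parabolic Morse
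minimizer from $\vt^-$ to $\vt^+$ if and only if $\alpha=\bar\alpha$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.2]{BTV13}, without the assumption $U''(\vt^\pm)>0$ made there. The exponent
$\bar\alpha$ also acts as a threshold for the absence of collisions in fixed-ends and periodic
minimization problems \cite[Theorems 1.4 and 1.6]{BTV13}, and it has been used to construct
bi-hyperbolic motions \cite{Yu25}. We do not deal with these applications.

The proof in \cite{BTV13} starts from Devaney's phase plane \cite{Dev78,Dev81}, where the stable and
unstable manifolds of two saddles are shown to move monotonically with $\alpha$. Minimality is then
drawn from the theory of obstacle problems developed in the companion paper \cite{BTV14}: entire
minimizers constrained by $\min r=1$ are classified according to their jumps in position and
velocity, and are matched with arcs of those manifolds. Angles larger than $2\pi$ require a further
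conformal change of variables. Later, Hu and Yu \cite{HY18} proved by index theory that the
trajectories in question have Morse index zero, which is an infinitesimal form of (ii). We know of no
other proof of the whole theorem.

Our proof needs no invariant manifolds, solves no minimization problem, and treats all angles at
once. After normalizing $2\min U=1$ and setting $\beta=1-\alpha/2$, we show that parabolic
trajectories correspond to solutions of
\[
v'=\beta\sqrt{2U-v^2},\qquad v(\vt^\pm)=\pm1,
\]
and that exactly one $\beta>0$ admits such a solution. If $v$ is continued by the constants $\pm1$,
then $S=r^\beta v(\vt)/\beta$ satisfies $|\nabla S|^2\leq2V$ on the whole covering, and the
trajectories are gradient lines of $S$ along which equality holds. Their minimality follows by
completing a square.

Several ingredients are borrowed. The rescaled velocities of Section \ref{sec:traj}, and the
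monotonicity of the radial one, are due to McGehee \cite{McG74} and Devaney \cite{Dev81}. The
monotonicity of the angle, the equation for $v$ and the bound $\beta\leq\pi/|\vt^+-\vt^-|$ appear in
\cite[Corollary 2.2 and Lemma 2.3]{BTV13} and \cite[Section 2]{BTV14}, where the equation serves to
estimate the angle swept. The same equation is the one-dimensional case of the Hamilton--Jacobi
equation on the sphere by which Maderna \cite{Mad13} describes homogeneous weak KAM solutions and
their calibrating curves. Calibration is the classical sufficiency argument of Weierstrass and
Carath\'eodory. Finally, it is observed in \cite[Remark 1.5]{BTV14} that the rescalings of a minimal
parabolic trajectory produce a solution of the Hamilton--Jacobi equation. Our contribution is to
solve the scalar problem directly and to use this last link in the opposite direction, building the
calibration first and deducing minimality from it.

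The note is organized as follows. Section \ref{sec:profile} solves the scalar problem, Section
\ref{sec:traj} relates it to parabolic trajectories, and Section \ref{sec:proof} contains the
calibration inequality and the proof of Theorem \ref{theo:main}.

%======================================
\section{The Profile Equation}\label{sec:profile}
%======================================

We begin with two normalizations. Reversing time exchanges $\vt^-$ and $\vt^+$. Replacing $U$ by
$c^2U$, $c>0$, and each path $x(t)$ by $x(ct)$ preserves \eqref{eq:newton}, \eqref{eq:energy} and
multiplies every action by $c$. Hence we may assume from now on that
\[
L:=\vt^+-\vt^->0,\qquad 2U\geq1,\qquad 2U(\vt^\pm)=1 .
\]

\begin{definition}
Given $\beta>0$, a \emph{$\beta$-profile} is a function $v\in\cont^1([\vt^-,\vt^+])$ such that
$|v|<1$ on $(\vt^-,\vt^+)$ and
\begin{equation}\label{eq:profile}
v'=\beta\sqrt{2U-v^2},\qquad v(\vt^\pm)=\pm1 .
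\end{equation}
\end{definition}

A profile is strictly increasing, $v'(\vt^\pm)=0$, and on $(\vt^-,\vt^+)$ we have
\begin{equation}\label{eq:arcsin}
(\arcsin v)'=\beta\sqrt{1+\frac{2U-1}{1-v^2}} .
\end{equation}
The right hand side is at least $\beta$, and it is non-decreasing in $|v|$. The first property is
behind existence, the second behind uniqueness.

\begin{lemma}\label{lem:exist}
There is a $\beta$-profile for some $\beta\in(0,\pi/L]$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1]$ and $\beta\geq0$ consider the Cauchy problem
\[
v'=\beta\sqrt{2U+\eps-\min\{v^2,1\}},\qquad v(\vt^-)=-1 .
\]
The radicand is at least $\eps$, so the right hand side is bounded and Lipschitz in $v$. Thus the
solution is defined on $[\vt^-,\vt^+]$ and depends continuously on $\beta$. For $\beta=0$ it is
constant. For $\beta>0$ it is strictly increasing, and $(\arcsin v)'\geq\beta$ as long as $|v|<1$;
in particular $v(\vt^+)\geq1$ when $\beta=\pi/L$. Hence, for some $\beta_\eps\in(0,\pi/L]$, the
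solution $v_\eps$ satisfies $v_\eps(\vt^+)=1$. Then $|v_\eps|\leq1$, and
$\arcsin v_\eps-\beta_\eps\vt$ is non-decreasing.

The functions $v_\eps$ are uniformly Lipschitz. So, along a sequence $\eps\to0$, we have
$\beta_\eps\to\beta\in[0,\pi/L]$ and $v_\eps\to v$ uniformly; by the equation, the derivatives
converge uniformly too. Therefore $v$ is a $\cont^1$ solution of \eqref{eq:profile}, and the boundary
values force $\beta>0$. Since $\arcsin v-\beta\vt$ is non-decreasing, $v$ is strictly increasing, so
that $|v|<1$ on $(\vt^-,\vt^+)$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $v_i$ is a $\beta_i$-profile, $i=1,2$, then $\beta_1=\beta_2$ and $v_1=v_2$.
\end{lemma}

\begin{proof}
Assume $\beta_1\leq\beta_2$, let $\vt_0$ be the zero of $v_1$, and set
\[
d:=\arcsin v_2-\arcsin v_1,\qquad\text{so that}\quad d(\vt^\pm)=0 .
\]
By \eqref{eq:arcsin}, $d'\geq0$ at every interior point where $|v_2|\geq|v_1|$. This applies to the
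points of $[\vt_0,\vt^+)$ where $d>0$, because there $v_2>v_1\geq0$. So, if $d$ were positive at one
of them, it could not return to $0$ at $\vt^+$. Hence $d\leq0$ on $[\vt_0,\vt^+]$. In the same way
$d'\geq0$ at the points of $(\vt^-,\vt_0]$ where $d<0$, and $d(\vt^-)=0$ gives $d\geq0$ on
$[\vt^-,\vt_0]$. It follows that $v_2(\vt_0)=v_1(\vt_0)=0$ and
\[
0\geq d'(\vt_0)=(\beta_2-\beta_1)\sqrt{2U(\vt_0)} .
\]
Thus $\beta_1=\beta_2$. As the equation is locally Lipschitz in the region $|v|<1$, also $v_1=v_2$.
\end{proof}

%======================================
\section{Profiles and Parabolic Trajectories}\label{sec:traj}
%======================================

In this section we fix $\alpha\in(0,2)$, put $\beta:=1-\alpha/2$, and show that parabolic
trajectories exist exactly when there is a $\beta$-profile.

Given a $\beta$-profile $v$, we extend it by $-1$ to the left of $\vt^-$ and by $+1$ to the right of
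$\vt^+$. Since $v'(\vt^\pm)=0$, the function
\[
S(r,\vt):=\frac{r^\beta}{\beta}\,v(\vt)
\]
is of class $\cont^1$ on the covering $\{r>0,\ \vt\in\RR\}$. The radial and angular components of its
gradient are
\begin{equation}\label{eq:grad}
\nabla S=r^{-\alpha/2}\big(v,\,v'/\beta\big).
\end{equation}
In the sector $\Sigma:=\{r>0,\ \vt^-<\vt<\vt^+\}$ we have $v^2+(v'/\beta)^2=2U$, while outside it
$v^2+(v'/\beta)^2=1\leq2U$. Therefore
\begin{equation}\label{eq:HJ}
|\nabla S|^2\leq2V\quad\text{everywhere},\qquad|\nabla S|^2=2V\quad\text{in }\Sigma .
\end{equation}

\begin{lemma}\label{lem:necessary}
Let $x$ be a parabolic trajectory from $\vt^-$ to $\vt^+$. Then there is a $\beta$-profile such that
$x(t)\in\Sigma$ and $\dot x(t)=\nabla S(x(t))$ for every $t$.
\end{lemma}

\begin{proof}
In polar coordinates \eqref{eq:newton} reads
\begin{equation}\label{eq:polar}
\ddot r=r\dot\vt^2-\alpha r^{-1-\alpha}U(\vt),\qquad
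\frac{\dd}{\dd t}\big(r^2\dot\vt\big)=r^{-\alpha}U'(\vt).
\end{equation}
Set $p:=r^{\alpha/2}\dot r$ and $q:=r^{1+\alpha/2}\dot\vt$. Then \eqref{eq:energy} becomes
$p^2+q^2=2U(\vt)$, and
\begin{equation}\label{eq:pdot}
\dot p=r^{-1-\alpha/2}\Big(\frac\alpha2p^2+q^2-\alpha U(\vt)\Big)
=\beta r^{-1-\alpha/2}q^2=\beta q\dot\vt .
\end{equation}
So $p$ is bounded and non-decreasing. Call $p^\pm$ its limits at $\pm\infty$, and note that
$q^2\to1-(p^\pm)^2$.

We claim that $p^\pm=\pm1$. The derivative of $r^{1+\alpha/2}$ is $(1+\alpha/2)p$, whence
$r^{1+\alpha/2}\leq C(1+|t|)$. If $q^2$ had a positive limit at one end, then near that end $\dot\vt$
would have constant sign and $|\dot\vt|\geq c/(1+|t|)$ with $c>0$, so that $\vt$ could not converge.
Thus $|p^\pm|=1$. The signs are as claimed because $p$ has the sign of $\dot r$ and $r\to+\infty$ at
both ends.

Next, $|p|<1$ on $\RR$. Indeed, if $p(t_0)=\pm1$, then $p$ is constant between $t_0$ and
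$\pm\infty$, and \eqref{eq:pdot} gives $\dot\vt\equiv0$, hence $\vt\equiv\vt^\pm$, on that half line.
Since $U'(\vt^\pm)=0$, uniqueness for the second equation in \eqref{eq:polar}, with $r(t)$ regarded as
given, makes $\vt$ constant on $\RR$. This contradicts $\vt^-\neq\vt^+$.

Consequently $q^2\geq1-p^2>0$, and $t\mapsto\vt(t)$ is a diffeomorphism of $\RR$ onto
$(\vt^-,\vt^+)$, necessarily increasing. Define $v(\vt(t)):=p(t)$ and $v(\vt^\pm):=\pm1$. By
\eqref{eq:pdot}, $v'=\beta q=\beta\sqrt{2U-v^2}$, and the last expression is continuous up to the
endpoints. So $v$ is a $\beta$-profile, and $\dot x=r^{-\alpha/2}(p,q)=\nabla S(x)$ by
\eqref{eq:grad}.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If there is a $\beta$-profile, then there is a parabolic trajectory from $\vt^-$ to $\vt^+$.
\end{lemma}

\begin{proof}
The function $u:=v'/\beta=\sqrt{2U-v^2}$ vanishes at $\vt^\pm$. In between it is positive and of class
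$\cont^1$, with $u'=U'/u-\beta v$. We bound $u'$ by the usual estimate for non-negative $\cont^2$
functions \cite{Gla63}. If $M>\max|U''|$, Taylor's formula gives
\[
0\leq U(\vt+h)-\frac12\leq U(\vt)-\frac12+U'(\vt)h+\frac M2h^2\qquad\text{for every }h\in\RR,
\]
whence $(U')^2\leq M(2U-1)\leq Mu^2$. So $u$ is Lipschitz on $[\vt^-,\vt^+]$.

It follows that a solution of $\dd\vt/\dd\tau=u(\vt)$ starting in $(\vt^-,\vt^+)$ never reaches the
rest points $\vt^\pm$, is defined on $\RR$, and tends to $\vt^\pm$ as $\tau\to\pm\infty$. Put
\[
r(\tau):=\exp\int_0^\tau v(\vt(\sigma))\,\dd\sigma,\qquad
t(\tau):=\int_0^\tau r(\sigma)^{1+\alpha/2}\,\dd\sigma .
\]
As $v(\vt(\tau))\to\pm1$, we have $r\to+\infty$ at both ends. Hence $\min r>0$, and $\tau\mapsto t$ is
an increasing diffeomorphism of $\RR$. As a function of $t$, the path $x=(r,\vt)$ lies in $\Sigma$ and
satisfies $\dot x=r^{-\alpha/2}(v,u)=\nabla S(x)$. In $\Sigma$ the function $S$ is of class $\cont^2$
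and $\frac12|\nabla S|^2=V$. This gives \eqref{eq:energy} and, in Cartesian coordinates,
$\ddot x=D^2S(x)\nabla S(x)=\nabla V(x)$.
\end{proof}

%======================================
\section{Minimality and Proof of Theorem \ref{theo:main}}\label{sec:proof}
%======================================

It remains to compare actions. Let $S$ be associated with a $\beta$-profile, $\beta=1-\alpha/2$, as in
the previous section.

\begin{lemma}\label{lem:calibration}
Every $H^1$ path $z$ on $[a,b]$ with endpoints away from the origin satisfies
\[
\action([a,b];z)\geq S(z(b))-S(z(a)).
\]
Equality holds if $z$ lies in $\Sigma$ and $\dot z=\nabla S(z)$.
\end{lemma}

\begin{proof}
Almost everywhere on the set where $z\neq0$ we have, by \eqref{eq:HJ},
\[
\frac12|\dot z|^2+V(z)-\frac{\dd}{\dd t}S(z)
=\frac12|\dot z-\nabla S(z)|^2+\Big(V(z)-\frac12|\nabla S(z)|^2\Big)\geq0 .
\]
If $z$ avoids the origin, both assertions follow by integration. Otherwise let $s_1\leq s_2$ be the
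first and the last time at which $z=0$. Since $|S|\leq r^\beta/\beta$, the function $S(z(t))$ tends to
$0$ at these times. Integrating over $[a,s_1)$ and $(s_2,b]$, and discarding the non-negative action on
$[s_1,s_2]$, we obtain the inequality again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemmas \ref{lem:exist} and \ref{lem:unique}, exactly one $\bar\beta>0$ admits a profile, and
$\bar\beta\leq\pi/L$. By Lemmas \ref{lem:necessary} and \ref{lem:sufficient}, an exponent
$\alpha\in(0,2)$ admits a parabolic trajectory from $\vt^-$ to $\vt^+$ if and only if
\[
\alpha=\bar\alpha:=2-2\bar\beta .
\]
This proves (i). If $x$ is such a trajectory and $z$ is as in Definition \ref{def:parabolic}, then
Lemmas \ref{lem:necessary} and \ref{lem:calibration} yield
\[
\action([t_1,t_2];x)=S(x(t_2))-S(x(t_1))=S(z(t_2'))-S(z(t_1'))\leq\action([t_1',t_2'];z),
\]
which is (ii). Finally, if $L>\pi$ then $0<\bar\beta<1$, that is $\bar\alpha\in(0,2)$, and (iii)
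follows.
\end{proof}

We close with two by-products of the argument.

\begin{remark}
Integrating \eqref{eq:arcsin} we find $\bar\beta L\leq\pi$, with equality only if $U$ is constant on
$[\vt^-,\vt^+]$. Apart from that case, then, (iii) also holds when $|\vt^+-\vt^-|=\pi$.
\end{remark}

\begin{remark}
By uniqueness, any explicit profile determines $\bar\alpha$. Let $U$ be a positive multiple of
$1+k\sin^2\vt$, with $k>0$, and let $\vt^-=0$, $\vt^+=\pi$. Then $v=-\cos\vt$ is a profile with
$\beta=(1+k)^{-1/2}$, so that $\bar\alpha=2-2/\sqrt{1+k}$. The choice $k=2$ gives $U=2-\cos2\vt$, for
which the phase portraits in \cite[Figure 2]{BTV13} place $\bar\alpha$ between $0.5$ and $1$. The
exact value is $2-2/\sqrt3\approx0.845$.
\end{remark}

\end{document}
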